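\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Fluctuations on dynamic graphs at all edge speeds]{Fluctuations of mean field systems on dynamic multi-color graphs at all edge speeds}
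\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60K35, 60J76, 05C80}
\keywords{Dynamic random graphs; Mean field interaction; Central limit theorems; Berry--Esseen bounds; Averaging; Cluster expansion}

\begin{abstract}
We study the system of Bayraktar and Wu, in which $n$ jump processes interact through colored edges that evolve at speed $\beta$ with rates depending on their endpoints. Their central limit theorems concern a fixed $\beta$ and node rates bounded above and away from zero. We prove these theorems, under a first moment condition, for rates that may vanish and may grow linearly. For bounded test functions the convergence is uniform over $\beta\in[0,\infty)$, with no mixing assumption on the edges. For bounded rates or light tails we obtain a Berry--Esseen bound of the optimal order $n^{-1/2}$, with a constant independent of $\beta$. For bounded rates and mixing edges we improve the averaging error from $n^{-1/2}+\beta^{-1/2}$ to the optimal $n^{-1/2}+\beta^{-1}$, compute the term of order $1/\beta$, and show that the fluctuations around the averaged limit undergo a transition at $\beta\asymp\sqrt n$.
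\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the fluctuations of a large family of jump processes that interact along the edges of a random graph, when the edges respond to the processes and may do so at any speed. The model is that of Bayraktar and Wu \cite{BW}. Node $i\in\{1,\dots,n\}$ has a state $X_i^n(t)\in\Z$, the edge from $i$ to $j$ has a color $\xi^n_{ij}(t)\in\Z$, and for $t\in[0,T]$
\begin{equation}\label{eq:system}
\begin{aligned}
X_i^n(t)&=X_i(0)+\int_{\X_t}y\,\one\Big\{z\le\frac1n\sum_{j=1}^n\gamma\big(y,X_i^n(s-),X_j^n(s-),\xi_{ij}^n(s-)\big)\Big\}\,N_i(ds\,dy\,dz),\\
\xi_{ij}^n(t)&=\xi_{ij}(0)+\int_{\X_t}y\,\one\big\{z\le\beta\,\widetilde\Gamma\big(y,\xi_{ij}^n(s-),X_i^n(s-),X_j^n(s-)\big)\big\}\,N_{ij}(ds\,dy\,dz).
\end{aligned}
\end{equation}
Here $\X_t=[0,t]\times(\Z\setminus\{0\})\times\R_+$, and $N_i,N_{ij}$ are Poisson random measures with intensity $ds\times\text{counting measure}\times dz$. The $X_i(0)$ have law $\mu_0$, the $\xi_{ij}(0)$ have law $\theta_0$, and all these objects are independent. The edge speed $\beta\ge0$ may depend on $n$. In \cite{BW} each jump size $y$ also carries a weight, which we absorb into $\gamma$ and $\widetilde\Gamma$.

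An epidemic on an adaptive contact network is a good example to keep in mind. It has two features that matter here: many transition rates vanish, and contacts may change much faster than health states.

With a single color, \eqref{eq:system} is a classical mean field system. Central limit theorems (CLT) on path space were obtained by a change of measure in \cite{Sz,ST}, and through interaction graphs in \cite{Ru}. Berry--Esseen bounds of order $n^{-1/2}$ are known for discrete time Feynman--Kac models \cite{DT} and for smooth Vlasov dynamics \cite{Du}. Quantitative CLT for diffusions are given in \cite{BD,HZZ}. For diffusions on random graphs that do not respond to the particles, CLT are proved in \cite{BBW,CLP}.

When the edges do respond, the closest work is \cite{BW}, which proves three limit theorems for bounded rates. The first is a law of large numbers (LLN) with error $\kappa(\beta)/\sqrt n$, where the constant given by the proof is exponential in $\beta$. The second is an averaging principle for mixing edges, with error $n^{-1/2}+\beta^{-1/2}$. The third is a CLT for fixed $\beta$. It requires $\gamma$ to be bounded away from zero for every permitted jump size, which excludes the epidemic example. Mean field limits for other co-evolving networks have since been obtained in \cite{Ay,CP,FZ,GSS}. Fast edges are treated in \cite{BDOZ} for diffusions on sparse graphs, and corrections to fast adaptation limits of deterministic networks in \cite{KMS}. We are not aware of a later CLT for \eqref{eq:system}.

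Our first main result is that the CLT of \cite{BW} hold under the hypothesis that is used there only to obtain a weak solution of the limiting system (Theorem \ref{thm:CLT}). Thus the rates may vanish and may grow linearly, and only first moments are needed. For bounded test functions the convergence is uniform in $\beta$. For bounded rates, and for unbounded rates with exponential moments, we prove a Berry--Esseen bound of order $n^{-1/2}$ whose constant does not depend on the edge dynamics (Theorem \ref{thm:BE}). Both results cover the empirical measure seen from one node, whose limit is a Gaussian mixture.

Our second main result concerns fast mixing edges. The averaging error is $O(n^{-1/2}+\beta^{-1})$, and both terms are needed (Theorem \ref{thm:avg} and Section \ref{sec:example}). We compute the bias of order $1/\beta$ (Theorem \ref{thm:bias}). Combined with the uniform CLT, this describes the fluctuations around the averaged limit in each of the regimes $\beta\gg\sqrt n$, $\beta\asymp\sqrt n$ and $1\ll\beta\ll\sqrt n$ (Theorem \ref{thm:transition}).

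The proofs use the interaction graphs and trees of Graham and M\'el\'eard \cite{GM}, whose collisions we count in the spirit of \cite{Ru}. An edge is a function of its two endpoints and its own noise, so it adds no vertex to these graphs. This is the source of the uniformity in $\beta$. The main step is a cluster expansion of the characteristic function that converges on every finite time interval. It uses the standard inductive method for polymer models \cite{GK,KP,Do}. Tree bounds on dynamical cumulants appear, for hard spheres and short times, in \cite{BGSS}. Square integrable test functions are reached by an entropy argument in the style of \cite{JW}.

\subsection{Organization}
Section \ref{sec:LLN} introduces the limiting system and states a LLN that is uniform in $\beta$. Section \ref{sec:fast} contains the averaging results and an example, and Section \ref{sec:CLT} the CLT. Sections \ref{sec:pfLLN} and \ref{sec:pfCLT} give the proofs. Two auxiliary lemmas are proved in the appendices.

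\subsection{Notation}
Let $[n]=\{1,\dots,n\}$, and let $\D$ be the space of c\`adl\`ag paths from $[0,T]$ to $\Z$. For $x\in\D$ put $\|x\|_{*,t}=\sup_{s\le t}|x(s)|$ and $|x|_t=|x(0)|+\sum_{s\le t}|\Delta x(s)|$. We write $\lan f,\nu\ran=\int f\,d\nu$ and $\|\nu-\nu'\|_\TV=\sup_B|\nu(B)-\nu'(B)|$. The time marginals of a law $\nu$ on $\D$ are $\nu_t$. The law of $Y$ is $\Law(Y)$, $\Phi$ is the standard normal distribution function, and $\mu^n=\frac1n\sum_j\delta_{X_j^n}$. Sums over $y$ run over $\Z\setminus\{0\}$, and test functions are measurable. Positive constants $\kappa,c$ may change from line to line. They never depend on $n$ or $\beta$.

\section{Systems with arbitrary edge speed}\label{sec:LLN}

The following condition is in force throughout.

\begin{Condition}\label{cond:basic}
$\E|X_1(0)|<\infty$, and there are $\alpha\in\{0,1\}$ and numbers $\gamma_y>0$ with $C_\gamma:=\sum_y|y|\gamma_y<\infty$ such that
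\[
0\le\gamma(y,x,\xt,\xi)\le\gamma_y(1+\alpha|x|),\qquad
0\le\widetilde\Gamma(y,\xi,x,\xt)\le\gamma_y\big(1+\alpha(|\xi|+|x|+|\xt|)\big).
\]
\end{Condition}

The case $\alpha=0$ covers the standing assumption \cite[Condition 2.1]{BW}. The case $\alpha=1$ covers the hypothesis of the existence result \cite[Theorem 2.1(a)]{BW}.

Let $w(r)=1+\alpha r$ and define the dominating processes
\begin{equation}\label{eq:Z}
Z_i(t)=|X_i(0)|+\int_{\X_t}|y|\,\one\{z\le\gamma_yw(Z_i(s-))\}\,N_i(ds\,dy\,dz).
\end{equation}
Localization and Gronwall's inequality give $\E Z_i(T)<\infty$. We call the atoms $(s,y,z)$ counted in \eqref{eq:Z} the \emph{rings} of node $i$. Together with $X_i(0)$ they form its \emph{clock}. The expected number of rings in a time set $B$ is at most $\Lambda|B|$, where
\[
\Lambda=\textstyle\sum_y\gamma_y\,\E w(Z_1(T)).
\]
By induction over jumps, $X_i^n$ jumps only at rings and $|X_i^n|_t\le Z_i(t)$. The same holds for every node process below.

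We call $\zeta_{ij}=(\xi_{ij}(0),N_{ij})$ the \emph{noise} of an edge and write $\zeta$ for a generic copy. For $x,\xt\in\D$, let $\Psi_\beta(\zeta,x,\xt)$ solve the second equation of \eqref{eq:system} with endpoint paths $x,\xt$. By a domination as in \eqref{eq:Z}, almost surely it does not explode for any $x,\xt$. Set
\[
g_\beta(t,y,x,\xt)=\E\,\gamma\big(y,x(t-),\xt(t-),\Psi_\beta(\zeta,x,\xt)(t-)\big).
\]
This depends on the two paths only through $[0,t)$. For a law $\nu$ on $\D$, let $\Theta_\beta(\nu)$ be the law of the solution of
\begin{equation}\label{eq:limit}
X_i(t)=X_i(0)+\int_{\X_t}y\,\one\Big\{z\le\int_\D g_\beta(s,y,X_i,\xt)\,\nu(d\xt)\Big\}\,N_i(ds\,dy\,dz).
\end{equation}

\begin{Theorem}\label{thm:LLN}
\begin{enumerate}[(a)]
\item For each $\beta\ge0$ the map $\Theta_\beta$ has a unique fixed point $\mu^\beta$.
\item Let $X_i^\beta$ solve \eqref{eq:limit} with $\nu=\mu^\beta$. If $\alpha=0$, then for all $n$ and $\beta$,
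\[
\E\|X_i^n-X_i^\beta\|_{*,T}\le\frac{e^{2C_\gamma T}-1}{\sqrt n}.
\]
\end{enumerate}
\end{Theorem}

We write $\xi^\beta_{ij}=\Psi_\beta(\zeta_{ij},X_i^\beta,X_j^\beta)$ and $\Gamma^\beta(t,y,x)=\int g_\beta(t,y,x,\xt)\,\mu^\beta(d\xt)$.

\begin{Remark}
Given $X_i^\beta$, the pairs $(X_j^\beta,\xi_{ij}^\beta)$, $j\ne i$, are i.i.d. Hence $(X_i^\beta,\xi^\beta_{ij})$ solves the infinite limiting system of \cite{BW}, and for $\alpha=0$ it is the unique solution. A fixed point formulation is suggested in \cite[Remark 5.1]{BW}, and a similar edge map is used in \cite{FZ}.
\end{Remark}

\section{Systems with fast mixing edges}\label{sec:fast}

For $x,\xt\in\Z$, let $P_t^{x,\xt}$ be the semigroup of the chain that jumps from $\xi$ to $\xi+y$ at rate $\widetilde\Gamma(y,\xi,x,\xt)$.

\begin{Condition}\label{cond:mix}
$\alpha=0$, and each $P^{x,\xt}$ has an invariant law $Q(x,\xt,\cdot)$ such that, with $\bar\gamma(y,x,\xt)=\int\gamma(y,x,\xt,\xi)\,Q(x,\xt,d\xi)$,
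\[
\big\|P_t^{x,\xt}\gamma(y,x,\xt,\cdot)-\bar\gamma(y,x,\xt)\big\|_\infty\le\widetilde\kappa(t)\,\gamma_y(1+|x|+|\xt|),\qquad\int_0^\infty\widetilde\kappa(t)\,dt<\infty.
\]
\end{Condition}

This is the mixing assumption of \cite[Condition 3.1]{BW}, without the second moments required there. The left side is nonincreasing in $t$, so we may assume that $\widetilde\kappa(t)\downarrow0$.

The averaged system is obtained by replacing $\gamma$ with $\bar\gamma$, which does not involve the edges. We mark the corresponding objects by $\beta=\infty$. Thus $g_\infty(t,y,x,\xt)=\bar\gamma(y,x(t-),\xt(t-))$, and $X_i^\infty$ is a McKean--Vlasov process with law $\mu^\infty$.

\begin{Theorem}\label{thm:avg}
Under Condition \ref{cond:mix}, for all $n\ge1$ and $\beta>0$,
\[
\E\|X_i^\beta-X_i^\infty\|_{*,T}\le\frac\kappa\beta,\qquad
\E\|X_i^n-X_i^\infty\|_{*,T}\le\frac{\kappa}{\sqrt n}+\frac\kappa\beta .
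\]
\end{Theorem}

\subsection{First order correction}

\begin{Condition}\label{cond:erg}
$\|P_t^{x,\xt}(\xi,\cdot)-Q(x,\xt,\cdot)\|_\TV\to0$ as $t\to\infty$, for all $x,\xt,\xi$.
\end{Condition}

Let $\bar\Gamma_s(y,x)=\int\bar\gamma(y,x,\xt)\,\mu_s^\infty(d\xt)$ and $\nabla_yu(x)=u(x+y)-u(x)$. For bounded $f\colon\Z\to\R$, let $u$ solve the linear equation in $\ell^\infty(\Z)$
\begin{equation}\label{eq:back}
-\partial_su_s(x)=\sum_y\bar\Gamma_s(y,x)\nabla_yu_s(x)+\sum_y\int\bar\gamma(y,x',x)\nabla_yu_s(x')\,\mu_s^\infty(dx'),\qquad u_T=f.
\end{equation}
Put $\pi_s=\mu_s^\infty(dx)\,\mu_s^\infty(d\xt)\,Q(x,\xt,d\xi)$ and
\begin{align*}
W_s(x,\xt,\xi)&=\sum_y\nabla_yu_s(x)\int_0^\infty\big[P_r^{x,\xt}\gamma(y,x,\xt,\cdot)(\xi)-\bar\gamma(y,x,\xt)\big]\,dr,\\
b(f)&=\lan W_0,\mu_0\otimes\mu_0\otimes\theta_0\ran\\
&\quad+\int_0^T\sum_y\int\big[\bar\Gamma_s(y,x)W_s(x+y,\xt,\xi)+\bar\Gamma_s(y,\xt)W_s(x,\xt+y,\xi)\big]\,d\pi_s\,ds.
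\end{align*}
The first term of $b(f)$ comes from the initial relaxation of the edges. The second comes from their delay after each jump of an endpoint.

\begin{Theorem}\label{thm:bias}
Under Conditions \ref{cond:mix} and \ref{cond:erg}, $\beta\lan f,\mu_T^\beta-\mu_T^\infty\ran\to b(f)$ as $\beta\to\infty$, for every bounded $f\colon\Z\to\R$.
\end{Theorem}

\subsection{An example showing optimality}\label{sec:example}
Start all nodes and edges at $0$. An edge jumps up by one at rate $\beta$ if $\xi\le0$, and down by one at rate $\beta$ otherwise. Nodes only jump up by one, with $\gamma(1,x,\xt,\xi)=\one\{\xi\text{ odd}\}$. Conditions \ref{cond:mix} and \ref{cond:erg} hold, with $\bar\gamma(1,\cdot,\cdot)=1/2$.

The rate $B(t)$ of $X_1^n$ is an average of $n$ independent Bernoulli variables with mean $p(t)=(1-e^{-2\beta t})/2$. The paths $X_1^n$ and $X_1^\infty$ differ as soon as $N_1$ has an atom $(t,1,z)$ with $z$ between $B(t-)$ and $1/2$. Also $\E|B-\frac12|\ge\max\{|p-\frac12|,\frac12\E|B-p|\}$. Hence, for $\beta\ge1$,
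\[
\E\|X_1^n-X_1^\infty\|_{*,T}\ge e^{-T}\int_0^T\E|B(t)-\tfrac12|\,dt\ge\frac c{\sqrt n}+\frac c\beta .
\]
So the order in Theorem \ref{thm:avg} cannot be improved. Moreover $\mu_T^\beta(\{0\})=\exp(-\int_0^Tp(t)\,dt)$, which gives $b(\one_{\{0\}})=e^{-T/2}/4\ne0$.

\section{Central limit theorems and their rates}\label{sec:CLT}

\subsection{The limiting variance}
For $\beta\in[0,\infty]$ let $\varrho=(g_\beta/\Gamma^\beta-1)\one\{\Gamma^\beta>0\}$, and define
\begin{gather*}
h(x,\xt)=\sum_{t:\,\Delta x(t)\ne0}\varrho(t,\Delta x(t),x,\xt)-\int_0^T\sum_y\varrho(t,y,x,\xt)\,\Gamma^\beta(t,y,x)\,dt,\\
Af(\xt)=\int_\D f(x)h(x,\xt)\,\mu^\beta(dx).
\end{gather*}
By Lemma \ref{lem:A} below, $A$ is Hilbert--Schmidt on $L^2(\mu^\beta)$ and $I-A$ is invertible. For $f\in L^2(\mu^\beta\otimes\Law(\zeta))$ put $\hat f(x)=\E f(x,\zeta)$, $\bar f=\lan\hat f,\mu^\beta\ran$ and
\begin{equation}\label{eq:sigma}
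\sigma_\beta^2(f)=\big\|(I-A)^{-1}(\hat f-\bar f)\big\|^2_{L^2(\mu^\beta)}+\int_\D\Var f(x,\zeta)\,\mu^\beta(dx).
\end{equation}

For $\varphi\colon\D^2\to\R$ and $x\in\D$, let $\varphi_x(\xt,\zeta)=\varphi(\xt,\Psi_\beta(\zeta,x,\xt))$. If $\varphi_x$ is not square integrable, set $\bar\varphi_x=\sigma_\beta(\varphi_x)=0$. The fluctuation of the empirical measure seen from node $1$ is
\[
\eta^n(\varphi)=\frac1{\sqrt n}\sum_{j=1}^n\big[\varphi(X_j^n,\xi_{1j}^n)-\bar\varphi_{X_1^n}\big].
\]
We call $\varphi$ a \emph{node function} if it does not depend on its second argument. In that case $\varphi_x=\varphi$ and $\eta^n(\varphi)=\sqrt n\lan\varphi,\mu^n-\mu^\beta\ran$.

\subsection{Central limit theorems}

\begin{Theorem}\label{thm:CLT}
Assume only Condition \ref{cond:basic}.
\begin{enumerate}[(a)]
\item For every $s\in\R$,
\[
\lim_{n\to\infty}\ \sup_{\beta\ge0}\ \sup_{\|\varphi\|_\infty\le1}\E\Big|\E\big[e^{\ii s\eta^n(\varphi)}\,\big|\,X_1^n\big]-\exp\big(-\tfrac12s^2\sigma_\beta^2(\varphi_{X_1^n})\big)\Big|=0.
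\]
\item Fix $\beta\ge0$, and suppose $\varphi_x$ is square integrable for $\mu^\beta$-a.e.\ $x$. Then
\[
\Law(\eta^n(\varphi))\to\int_\D\Nor\big(0,\sigma_\beta^2(\varphi_x)\big)\,\mu^\beta(dx)\quad\text{weakly}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (b) contains \cite[Theorem 4.1]{BW}. For node functions it gives \cite[Theorem 4.2]{BW} by the Cram\'er--Wold device. Formula \eqref{eq:sigma} is the variance found there, split into two orthogonal parts.
\end{Remark}

For the rate of convergence we need nothing more when the jump rates are bounded.

\begin{Condition}\label{cond:exp}
Either $\alpha=0$, or $\E e^{c|X_1(0)|}+\sum_ye^{c|y|}\gamma_y<\infty$ for some $c>0$.
\end{Condition}

Let $V_\varphi(r)=\sup\{|\varphi(x,\xi)|:|x|_T\le r,\ \xi\in\D\}$ and $M_3(\varphi)=\E V_\varphi(Z_1(T))^3$. Thus $M_3(\varphi)\le\|\varphi\|_\infty^3$, while $M_3(\varphi)\le\E Z_1(T)^3$ for $\varphi=x(T)$.

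\begin{Theorem}\label{thm:BE}
Under Condition \ref{cond:exp} there is $\kappa$, depending only on $T,\alpha,\mu_0$ and $(\gamma_y)$, such that the following hold for all $n\ge1$ and $\beta\ge0$.
\begin{enumerate}[(a)]
\item Let $M_3(\varphi)<\infty$ and write $\sigma=\sigma_\beta(\varphi_{X_1^n})$. Then
\[
\E\Big[\sigma^3\sup_{r\in\R}\big|\Pb\big(\eta^n(\varphi)\le\sigma r\,\big|\,X_1^n\big)-\Phi(r)\big|\Big]\le\frac{\kappa M_3(\varphi)}{\sqrt n}.
\]
In particular, for a node function with $\sigma_\beta(\varphi)>0$,
\[
\sup_{r\in\R}\Big|\Pb\big(\sqrt n\lan\varphi,\mu^n-\mu^\beta\ran\le\sigma_\beta(\varphi)r\big)-\Phi(r)\Big|\le\frac{\kappa M_3(\varphi)}{\sigma_\beta^3(\varphi)\sqrt n}.
\]
\item For a bounded node function and $m\ge1$, the $m$-th cumulant of $\sum_j\varphi(X_j^n)$ has modulus at most $n\,m!\,(\kappa\|\varphi\|_\infty)^m$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The order $n^{-1/2}$ is optimal. If a node function is an indicator with $\sigma_\beta(\varphi)>0$, then $\eta^n(\varphi)$ lives on a lattice of span $n^{-1/2}$. For $\alpha=1$ we do not know whether the exponential moments can be dropped in part (a).
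\end{Remark}

\subsection{Fluctuations around the averaged limit}

\begin{Theorem}\label{thm:transition}
Assume Condition \ref{cond:mix}, and let $\beta=\beta(n)\to\infty$ with $\sqrt n/\beta(n)\to\tau\in[0,\infty]$.
\begin{enumerate}[(a)]
\item For every bounded node function, $\sqrt n\lan\varphi,\mu^n-\mu^{\beta(n)}\ran\Rightarrow\Nor(0,\sigma_\infty^2(\varphi))$. If $\tau=0$, then $\mu^{\beta(n)}$ may be replaced by $\mu^\infty$.
\item Assume also Condition \ref{cond:erg}, and let $\varphi(x)=f(x(T))$ with $f$ bounded. If $\tau<\infty$, then
\[
\sqrt n\lan\varphi,\mu^n-\mu^\infty\ran\Rightarrow\Nor\big(\tau b(f),\sigma_\infty^2(\varphi)\big).
\]
If $\tau=\infty$, then $\beta(n)\lan\varphi,\mu^n-\mu^\infty\ran\to b(f)$ in probability.
\end{enumerate}
\end{Theorem}

\section{Proofs of the law of large numbers and the averaging results}\label{sec:pfLLN}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
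(a) Let $d_t$ be the total variation distance between restrictions to $[0,t]$. Solve \eqref{eq:limit} for $\nu$ and $\nu'$ with the same $N_i$. While the solutions agree, their rates differ by at most $\gamma_yw(Z_i(s))\,d_s(\nu,\nu')$. Hence
\[
d_t(\Theta_\beta\nu,\Theta_\beta\nu')\le\Lambda\int_0^td_s(\nu,\nu')\,ds,
\]
and a power of $\Theta_\beta$ is a contraction for the complete metric $d_T$.

(b) Let $d(t)=\E\|X_i^n-X_i^\beta\|_{*,t}$, which does not depend on $i$. It bounds the probability that the two paths differ on $[0,t]$. If both endpoints of an edge agree with their limits on $[0,s]$, then so does the edge, whatever $\beta$ is. Replacing the processes by their limits in the rate of $X_i^n$ therefore costs at most $2\gamma_yd(s)$ in $L^1$.

After this replacement the terms $j\ne i$ are conditionally i.i.d.\ given $X_i^\beta$, with mean $\Gamma^\beta(s,y,X_i^\beta)$ and values in $[0,\gamma_y]$. The average over all $j$ is within $2\gamma_y/\sqrt n$ of this mean in $L^1$. Thus $d(t)\le2C_\gamma\int_0^t(d(s)+n^{-1/2})\,ds$, and Gronwall's inequality applies.
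\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Fix $x,\xt\in\D$ and $t>0$. Let $s$ be the last jump time of either path before $t$, or $0$ if there is none. The Markov property of the edge at time $s$ gives
\begin{equation}\label{eq:gdiff}
|g_\beta-g_\infty|(t,y,x,\xt)\le\gamma_y\,\widetilde\kappa(\beta(t-s))\,(1+|x|_T+|\xt|_T).
\end{equation}
Let $K_i$ be the number of rings of node $i$. Integrating between consecutive jumps,
\[
\E\int_0^T|g_\beta-g_\infty|(t,y,X_1^\beta,X_2^\beta)\,dt\le\frac{\gamma_y\|\widetilde\kappa\|_{L^1}}\beta\,\E\big[(1+K_1+K_2)(1+Z_1(T)+Z_2(T))\big].
\]
The expectation is finite, because $Z_i-Z_i(0)$ is a compound Poisson process with integrable jumps, independent of $Z_i(0)$. So $d(t)=\E\|X_1^\beta-X_1^\infty\|_{*,t}$ satisfies
\[
d(t)\le\sum_y|y|\int_0^t\E\big|g_\beta(s,y,X_1^\beta,X_2^\beta)-g_\infty(s,y,X_1^\infty,X_2^\infty)\big|\,ds\le\frac\kappa\beta+2C_\gamma\int_0^td(s)\,ds.
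\]
Gronwall's inequality gives the first bound, and Theorem \ref{thm:LLN}(b) then gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
We use the classical Poisson equation method. Let $L$ be the generator of $P^{x,\xt}$, a bounded operator acting on $\xi$. By Condition \ref{cond:mix},
\[
LW_s=-\sum_y(\gamma-\bar\gamma)\nabla_yu_s,\qquad |W_s|+|\partial_sW_s|\le\kappa(1+|x|+|\xt|).
\]
Both $W_s$ and $\partial_sW_s$ have mean zero under $Q(x,\xt,\cdot)$.

Put $Y=(X_1^\beta,X_2^\beta,\xi_{12}^\beta)$ and $\delta_s=\mu_s^\beta-\mu_s^\infty$. Since $\Gamma^\beta(s,y,X_1^\beta)=\E[\gamma(y,Y(s-))\,|\,X_1^\beta]$, equation \eqref{eq:back} gives
\[
\frac d{ds}\lan u_s,\delta_s\ran=\sum_y\iint\bar\gamma(y,x,\xt)\nabla_yu_s(x)\,\delta_s(dx)\,\delta_s(d\xt)-\E\,LW_s(Y(s)).
\]
The first term is $O(\beta^{-2})$ by Theorem \ref{thm:avg}. Applying Dynkin's formula to $W_s(Y(s))$, we get
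\begin{multline*}
\beta\lan f,\delta_T\ran=O(\beta^{-1})+\E W_0(Y(0))-\E W_T(Y(T))\\
+\int_0^T\E\Big[\partial_sW_s(Y(s))+\sum_{i=1}^2\sum_y\Gamma^\beta(s,y,X_i^\beta)\,\nabla_y^iW_s(Y(s))\Big]ds,
\end{multline*}
where $\nabla_y^i$ acts on the $i$-th variable.

Fix the endpoint paths and let $\beta\to\infty$. By Condition \ref{cond:erg} and induction over their intervals of constancy, the law of the edge at any time $s>0$ tends to $Q(x(s-),\xt(s-),\cdot)$ in total variation. With Theorem \ref{thm:avg}, this shows that $\Law(Y(s))\to\pi_s$ in total variation. By \eqref{eq:gdiff} and Theorem \ref{thm:avg}, $\Gamma^\beta(s,y,X_i^\beta)-\bar\Gamma_s(y,X_i^\beta(s))\to0$ in probability.

The term indexed by $y$ is dominated by $\kappa\gamma_y(|y|+Z_1(T)+Z_2(T))$, and the other terms by $\kappa(1+Z_1(T)+Z_2(T))$. So we may pass to the limit. The terms $W_T$, $\partial_sW_s$ and the unshifted $\bar\Gamma_sW_s$ integrate to zero, and what remains is $b(f)$.
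\end{proof}

\section{Proofs of the fluctuation results}\label{sec:pfCLT}

We drop $\beta$ from $\mu^\beta,\Gamma^\beta,\sigma_\beta,\Psi_\beta,\Theta_\beta$, and write $Z_j$ for $Z_j(T)$. We shall use the likelihood formula for marked point processes \cite{Ja}. If two nonexplosive jump processes have the same initial law and predictable intensities $p,q$ with $p\le Rq$ for a constant $R$, then the first law has density
\begin{equation}\label{eq:lik}
\prod_{\text{jumps}}\frac pq\;\exp\Big(-\int_0^T\sum(p-q)\,dt\Big)
\end{equation}
with respect to the second. The sum runs over the possible jumps.

\subsection{Graphical construction and the limiting tree}\label{sec:graph}
Give the nodes independent clocks. At each of its rings $(t,y,z)$, node $i$ \emph{polls} an independent uniform node $j\in[n]$, and jumps by $y$ if and only if
\begin{equation}\label{eq:rule}
z\le\gamma\big(y,X_i^n(t-),X_j^n(t-),\Psi(\zeta_{ij},X_i^n,X_j^n)(t-)\big).
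\end{equation}
The threshold $z$ is conditionally uniform on $(0,\gamma_yw(Z_i(t-)))$. So these nodes, with the edges $\Psi(\zeta_{ij},X_i^n,X_j^n)$, have the jump intensities of \eqref{eq:system}, and hence the same law. We work with this version from now on.

Add independent spare noises $\zeta_{0j}$, $j\in[n]$. Let $\omega_j$ consist of the clock of $j$, its polls, and the noises $\zeta_{ij}$, $0\le i\le n$. The $\omega_j$ are independent.

A \emph{chain} from $i$ is a sequence $i=i_0,\dots,i_k$, $k\ge0$, in which each node polls the next, at strictly decreasing times. Let $C_i$ be the set of nodes on chains from $i$. The event $\{C_i=U\}$ is determined by the clocks and polls of the nodes in $U$. On this event, $X_i^n$ is determined by these data and the $\zeta_{jk}$ with $j,k\in U$. We call a family of random variables $(f_j)_{j\in[n]}$ \emph{local} if each $f_j\one\{C_j=U\}$ is a function of $\omega_U=(\omega_v)_{v\in U}$.

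We next define the limiting tree. Give every finite word $u$ of positive integers an independent clock and noise $\zeta_u$. If $u$ has an $l$-th ring, let $t_{ul}$ be its time. Put $t_\emptyset=T$. Let $\T$ be the smallest set that contains $\emptyset$, and contains $ul$ whenever $u\in\T$ and $t_{ul}<t_u$. Integrating over decreasing times gives
\begin{equation}\label{eq:gen}
\E\,\#\{u\in\T:|u|=k\}\le\frac{(\Lambda T)^k}{k!},\qquad\E S\le e^{\Lambda T},\quad\text{where }S=\#\T.
\end{equation}
The law of $\T$ does not depend on $\beta$.

Define paths $X_u$ by the rule \eqref{eq:rule}, where $u$ polls $ul$ at its $l$-th ring and uses the noise $\zeta_{ul}$. The recursion terminates, by \eqref{eq:gen} applied to the subtree at $u$. If the children of a vertex are replaced by i.i.d.\ paths of law $\nu$, its rings are accepted with the same conditional probabilities as in \eqref{eq:limit}. Its path then has law $\Theta(\nu)$. The common law of the $X_u$ is therefore the fixed point $\mu$.

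Write $X=X_\emptyset$, and let $Z$ and $K$ be the value of \eqref{eq:Z} at time $T$ and the number of rings for the root. Let $X^{u\to x}$ be the root path obtained when $X_u$ is replaced by $x$. Let $\G_u$ be generated by all the data except the clock of $u$ and the clocks and noises of its strict descendants. The event $\{u\in\T\}$, the time $t_u$ and the map $x\mapsto X^{u\to x}$ are $\G_u$-measurable, and $X_u$ is independent of $\G_u$.

We also need the \emph{$M$-truncated model}, in which every clock keeps only its first $M$ rings and $Z$ is left unchanged. For this model $\mu$ denotes the law of the root path. We say that we are in the \emph{light-tailed case} if Condition \ref{cond:exp} holds or the model is truncated. In the latter situation constants may depend on $M$.

\begin{Lemma}\label{lem:exp}
In the light-tailed case there is $a\in(0,1]$ with $\E e^{7aS}<\infty$.
\end{Lemma}

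The proof is in Appendix \ref{app:exp}. The next lemma adapts the coupling of \cite{GM}. Take $m$ independent trees $\T_b$, with sizes $S_b$ and root paths $X^{(b)}$. Their disjoint union is the \emph{forest}, of size $\bar S=\sum_bS_b$. Give all words independent uniform labels $\ell(u)\in[n]$, and let $I_b$ be the label of the $b$-th root.

\begin{Lemma}\label{lem:couple}
One can construct $(\omega_j)$, independent of $(I_b)$, and a set of \emph{kept} vertices of the forest, with the following properties.
\begin{enumerate}[(a)]
\item If $u$ is kept, node $\ell(u)$ has the clock of $u$. A root is kept unless an earlier root has the same label.
\item Suppose the trees $\T_b$, $b\in B$, share no label with the other trees. Then each node on a chain from $I_b$, $b\in B$, is the label of a kept vertex of these trees. Each poll on the chain goes from $\ell(u)$ to $\ell(ul)$ for some vertex $ul$ of these trees.
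\item If the labels in the forest are distinct, then $X^n_{I_b}=X^{(b)}$ for all $b$.
\item Let $m=2$, and suppose exactly one pair $\{u,v\}$ in the forest has equal labels. If $u,v\in\T_1$, then $X_{I_2}^n=X^{(2)}$, and $X_{I_1}^n$ is a function of $u,v$ and the unlabelled first tree. The case $u,v\in\T_2$ is symmetric. If $u\in\T_1$ and $v\in\T_2$, then
\[
(X_{I_1}^n,X_{I_2}^n)=(X^{(1),u\to Y},X^{(2),v\to Y}),
\]
where $Y=X_u$ if $t_u\ge t_v$ and $Y=X_v$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Examine the roots in order, and then the children in the forest of kept vertices, in order of decreasing $t_u$. Almost surely there are no ties. Keep $u$ if its label differs from those of all vertices kept before. In that case reveal its clock and the labels of its children, and use them as the clock and polls of node $\ell(u)$.

The next vertex to be examined, and its label, are determined by what has been revealed. Hence each node receives fresh data with the correct law. For kept $u$, set $\zeta_{\ell(u)j}=\zeta_{ul}$ if $ul$ is its first child in the forest with label $j$. Sample all remaining variables independently. Then $(\omega_j)$ has the correct conditional law given $(I_b)$, and (a) holds.

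For (b), we show by induction that a node reached at time $s$ is $\ell(u)$ for a kept vertex $u$ of these trees with $t_u\ge s$. A poll of this node at a time $s'<s$ corresponds to a child $ul$ in the forest. Either $ul$ is kept, or a vertex kept earlier has its label. That vertex has time at least $s'$ and, by assumption, lies in one of the same trees.

In case (c), induction from the leaves gives $X^n_{\ell(u)}=X_u$ on $[0,t_u)$. In case (d), only the later examined vertex of the pair and its descendants are discarded. The poll leading to that vertex, or the root itself, is redirected to the other vertex. The same induction gives the claims.
\end{proof}

Taking $m=1$ shows that $|C_1|$ is stochastically dominated by $S$, and that
\begin{equation}\label{eq:TV}
\|\Law(X_1^n)-\mu\|_\TV\le\E\min(1,S^2/n)=o(n^{-1/2}).
\end{equation}
The last step uses $\sqrt n\min(1,S^2/n)\le S$ and dominated convergence.

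\subsection{Identification of the variance}
For $f\colon\D\to\R$ define
\[
\psi_f(x)=\E\sum_{u\in\T}f(X^{u\to x}).
\]
We say that $f(x,\zeta)$ has \emph{envelope} $V$ if $V$ is nondecreasing and $|f(x,\zeta)|\le V(|x|_T)$.

\begin{Lemma}\label{lem:A}
$A$ is Hilbert--Schmidt and $\|A^k\|^2\le(\Lambda T)^k/k!$, so $I-A$ is invertible. Suppose that $f$ is bounded, or that Condition \ref{cond:exp} holds and $f$ has an envelope with $\E V(Z)^3<\infty$. Then
\begin{equation}\label{eq:sigmatree}
\sigma^2(f)=\Var_\mu(\psi_{\hat f})+\int\Var f(x,\zeta)\,\mu(dx).
\end{equation}
\end{Lemma}

\begin{proof}
For fixed $\xt$, $h(X,\xt)$ is a compensated jump integral. Since $0\le g_\beta\le\gamma_yw(|x|_T)$, we have $\int\varrho^2\Gamma\,\mu(d\xt)\le\gamma_yw(|x|_T)$. Hence $\iint h^2\,d\mu\,d\mu\le\Lambda T$. Also $\int\varrho\,\mu(d\xt)=0$, so $A^*1=0$.

Let $\phi$ be bounded and centered, and put $\nu_\epsilon=(1+\epsilon\phi)\mu$ for small $\epsilon$. Let $F$ be bounded and vanish for large $|x|_T$. By the tree construction,
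\[
\lan F,\Theta(\nu_\epsilon)\ran=\E\Big[F(X)\prod_{l\le K}(1+\epsilon\phi(X_l))\Big].
\]
Given the root clock, the conditional expectation has $\epsilon$-derivative bounded by $K\|F\|_\infty\|\phi\|_\infty$.

On the other hand, $\Theta(\nu_\epsilon)$ has rates $\Gamma(1+\epsilon q)$, where $q=\int\varrho\,\phi(\xt)\,\mu(d\xt)$ satisfies $|q|\le\|\phi\|_\infty$. Its density with respect to $\mu$ is given by \eqref{eq:lik}, and has derivative $A^*\phi$ at $\epsilon=0$. Comparing derivatives gives the case $k=1$ of
\begin{equation}\label{eq:adj}
(A^*)^k\phi(X)=\E\Big[\sum_{u\in\T,\,|u|=k}\phi(X_u)\,\Big|\,X\Big].
\end{equation}
The $X_u$ with $|u|=k$ are i.i.d.\ and independent of the clocks of earlier generations. By \eqref{eq:gen}, the sum in \eqref{eq:adj} is therefore centered with variance at most $\|\phi\|_2^2(\Lambda T)^k/k!$. In particular the case $k=1$ extends to all centered $\phi\in L^2(\mu)$.

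To pass from $k$ to $k+1$, apply \eqref{eq:adj} to $A^*\phi$. Conditioning on $\G_u$ and $X_u$ allows us to replace $A^*\phi(X_u)$ by the sum of $\phi(X_{ul})$ over the rings of $u$. The terms with $ul\notin\T$ contribute nothing, since $X$ does not depend on these $X_{ul}$. This proves \eqref{eq:adj} and the norm bound.

Summing over $k$ and conditioning on $\G_u$, we find for bounded centered $\phi$ that
\[
\big\lan(I-A)^{-1}(\hat f-\bar f),\phi\big\ran_{L^2(\mu)}=\E\Big[\hat f(X)\sum_{u\in\T}\phi(X_u)\Big]=\int\psi_{\hat f}\,\phi\,d\mu .
\]
The sums converge absolutely because $\E[V(Z)S]<\infty$. Since $A^*1=0$, the function $(I-A)^{-1}(\hat f-\bar f)$ is centered. It therefore equals $\psi_{\hat f}-\lan\psi_{\hat f},\mu\ran$.
\end{proof}

For the truncated model we take \eqref{eq:sigmatree} as the definition of $\sigma^2(f)$. Let
\[
\Sigma_n(f)=\sum_{j=1}^nf(X_j^n,\zeta_{0j}).
\]
Call $f$ \emph{normalized} if $\bar f=0$ and $f$ has an envelope with $\E V(Z)^3\le1$.

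\begin{Lemma}\label{lem:mom}
In the light-tailed case, every normalized $f$ satisfies
\[
\sigma(f)+|\E\Sigma_n(f)|+|\Var\Sigma_n(f)-n\sigma^2(f)|\le\kappa.
\]
\end{Lemma}

\begin{proof}
The bound on $\sigma(f)$ follows from $|\psi_{\hat f}|\le|\hat f|+\E[V(Z)S]$. Let $f_2(x)=\Var f(x,\zeta)$. Lemma \ref{lem:couple} with $m=1$ gives
\[
|\E\hat f(X_1^n)|\le\frac2n\E[V(Z)S^2],\qquad|\E f_2(X_1^n)-\lan f_2,\mu\ran|\le\frac1n\E[V(Z)^2S^2].
\]
Now take $m=2$ and $F=\hat f(X^n_{I_1})\hat f(X^n_{I_2})$. Then $\E\Sigma_n(f)^2=n\E f_2(X_1^n)+n^2\E F$.

Let $F_0$ and $F_{uv}$ be the values of $F$ in cases (c) and (d) of Lemma \ref{lem:couple}. They are functions of the unlabelled trees. Like $F$, they are bounded by $G=(V(Z^{(1)})+V(Z^{(2)}))^2$. Let $J$ be the number of pairs in the forest with equal labels. Then
\[
\Big|F-F_0-\sum_{\{u,v\}}(F_{uv}-F_0)\one\{\ell(u)=\ell(v)\}\Big|\le3GJ(J-1).
\]
The coincidence events are pairwise independent, so the right side has mean at most $3\E[G\bar S^4]/n^2$. Since $\E F_0=0$,
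\[
\E F=\frac1n\,\E\sum_{\{u,v\}}(F_{uv}-F_0)+O(n^{-2}).
\]
Pairs within one tree contribute zero, because the other tree supplies an independent centered factor. For $u\in\T_1$ and $v\in\T_2$, condition on $\G_u$ in the first tree and on $\G_v$ in the second. The conditional mean of $F_{uv}-F_0$ is the covariance under $\mu(dx)$ of $\hat f(X^{(1),u\to x})$ and $\hat f(X^{(2),v\to x})$. By independence of the trees, these terms have total expectation $\Var_\mu(\psi_{\hat f})$.
\end{proof}

\subsection{A cluster expansion}
In this subsection we are in the light-tailed case. For a function $V\ge0$ put
\[
\|V\|_a=\E\big[V(Z)Se^{2aS}\big].
\]
By H\"older's inequality and Lemma \ref{lem:exp}, $\|V\|_a\le\kappa\|V(Z)\|_{L^{3/2}}$.

For $B\subset[n]$ let $C_B=\bigcup_{j\in B}C_j$. A nonempty $B$ is \emph{connected} if it is connected in the graph that joins $i$ and $j$ when $C_i\cap C_j\neq\emptyset$.

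\begin{Lemma}\label{lem:count}
Let $V_1,\dots,V_m\ge0$. Writing $B=\{i_1,\dots,i_m\}$,
\[
\sum_{i_1,\dots,i_m\text{ distinct}}\E\Big[|C_B|e^{a|C_B|}\prod_{b=1}^mV_b(Z_{i_b});\ B\text{ connected}\Big]\le n\,(m-1)!\,a^{1-m}\prod_{b=1}^m\|V_b\|_a.
\]
\end{Lemma}

\begin{proof}
The sum is $n^m$ times the same expectation with $i_b=I_b$, restricted to distinct $I_b$. By Lemma \ref{lem:couple} we then have $Z_{I_b}=Z^{(b)}$ and $|C_B|\le\bar S$. Moreover, if $B$ is connected, there is a spanning tree $\mathfrak t$ of $[m]$ such that $\T_b$ and $\T_{b'}$ share a label for each edge $bb'$ of $\mathfrak t$.

Choose one pair in $\T_b\times\T_{b'}$ for each such edge. The chosen pairs form an acyclic graph, so all of them have equal labels with probability $n^{1-m}$. By the weighted Cayley formula, the probability of connectedness given the unlabelled trees is at most
\[
n^{1-m}\sum_{\mathfrak t}\prod_{bb'\in\mathfrak t}S_bS_{b'}=n^{1-m}\,\bar S^{m-2}\prod_bS_b.
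\]
It remains to use $\bar S^{m-1}\le(m-1)!\,a^{1-m}e^{a\bar S}$ and the independence of the trees.
\end{proof}

For a local family of complex random variables, put $f_B=\prod_{j\in B}f_j$ and
\[
\Xi(U)=\E\prod_{j=1}^n\big(1+f_j\one\{C_j\subset U\}\big)=\sum_{B\subset[n]}\E[f_B;\,C_B\subset U].
\]

\begin{Lemma}\label{lem:cluster}
Suppose $|f_j|\le V(Z_j)$ and $\delta:=2\|V\|_a\le a/2$. Then $\Xi$ does not vanish, and
\begin{equation}\label{eq:ratio}
\Big|\frac{\Xi(U)}{\Xi(U\setminus\{v\})}-1\Big|\le\delta,\qquad v\in U\subset[n].
\end{equation}
Consequently
\begin{equation}\label{eq:ratio2}
\Big|\frac{\Xi([n]\setminus U)}{\Xi([n])}\Big|\le e^{a|U|},\qquad\Big|\frac{\Xi([n]\setminus U)}{\Xi([n])}-1\Big|\le\delta|U|e^{a|U|}.
\end{equation}
The sum of the principal logarithms of $\Xi([k])/\Xi([k-1])$, $k\in[n]$, is a logarithm of $\Xi([n])$ of modulus at most $n$.
\end{Lemma}

\begin{proof}
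Note that $1-\delta\ge e^{-a}$ and $\Xi(\emptyset)=1$. In the sum defining $\Xi(U)$, the part with $v\notin C_B$ is $\Xi(U\setminus\{v\})$. In the other part, exactly one connected component of $B$ has $v$ in the union of its clusters. The other clusters avoid this union. Fix the union and use locality and the independence of the $\omega_j$. This gives
\[
\Xi(U)-\Xi(U\setminus\{v\})=\sum_B\E\big[f_B\,\Xi(U\setminus C_B);\ B\text{ connected},\ v\in C_B\subset U\big].
\]
We use induction on $|U|$. The induction hypothesis gives $|\Xi(U\setminus C_B)|\le e^{a|C_B|}|\Xi(U\setminus\{v\})|$. So the left side of \eqref{eq:ratio} is at most
\[
\sum_B\E\Big[e^{a|C_B|}\prod_{j\in B}V(Z_j);\ B\text{ connected},\ v\in C_B\Big].
\]
This does not depend on $v$. Averaging over $v\in[n]$ and applying Lemma \ref{lem:count} bounds it by $\sum_{m\ge1}m^{-1}a^{1-m}\|V\|_a^m\le\delta$. This proves \eqref{eq:ratio}. The other claims follow by telescoping, using $(1-\delta)^{-k}-1\le k\delta(1-\delta)^{-k}$.
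\end{proof}

\begin{Lemma}\label{lem:char}
There are $c,\kappa$ such that, for every normalized $f$ and $|t|\le c$,
\[
\E e^{\ii t\Sigma_n(f)}=\exp\big(-\tfrac12nt^2\sigma^2(f)+\epsilon\big),\qquad|\epsilon|\le\kappa(|t|+n|t|^3).
\]
\end{Lemma}

\begin{proof}
Let $H_j=f(X_j^n,\zeta_{0j})$ and $r_j=e^{\ii tH_j}-1-\ii tH_j$. Consider the polynomial
\[
p(z)=\E\prod_{j=1}^n\big(1+\ii tzH_j+z^2r_j\big),
\]
so that $p(1)=\E e^{\ii t\Sigma_n(f)}$. The family $\ii tzH_j+z^2r_j$ is local. It is bounded by $|tz|V(Z_j)+\frac12|tz|^2V(Z_j)^2$, whose $L^{3/2}$ norm is at most $|tz|+\frac12|tz|^2$.

For a small $c$, Lemma \ref{lem:cluster} therefore gives an analytic logarithm $\log p(z)=\sum_{k\ge1}p_kz^k$, of modulus at most $n$, on the disc $|tz|<2c$. Cauchy's estimate yields $\sum_{k\ge3}|p_k|\le\kappa n|t|^3$ for $|t|\le c$. A direct expansion gives
\[
p_1=\ii t\,\E\Sigma_n(f),\qquad p_2=-\frac{t^2}2\Var\Sigma_n(f)+\sum_j\E\Big[r_j+\frac{t^2}2H_j^2\Big].
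\]
The last sum has modulus at most $n|t|^3/6$. Lemma \ref{lem:mom} finishes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:BE}}
For (b), apply Lemma \ref{lem:cluster} to $f_j=e^{z\varphi(X_j^n)}-1$. The cumulant generating function is analytic and bounded by $n$ on the disc $|z|<c/\|\varphi\|_\infty$. Cauchy's estimate gives the claim.

For (a), we may assume by scaling that $M_3(\varphi)=1/8$. The functions $f_x=\varphi_x-\bar\varphi_x$ are then normalized, with the common envelope $V=V_\varphi+\E V_\varphi(Z)$. Decrease the constant $c$ of Lemma \ref{lem:char} so that $c\|V\|_a\le a/4$, and let $|t|\le c$. Let $\Xi_x$ correspond to the local family $\exp(\ii tf_x(X_j^n,\zeta_{0j}))-1$. Put
\[
\tilde f_j=\exp\big(\ii tf_{X_1^n}(X_j^n,\zeta_{1j})\big)-1,
\]
so that $e^{\ii t\sqrt n\eta^n(\varphi)}=\prod_j(1+\tilde f_j)$.

Write $B'=B\cup\{1\}$. Expanding the product and separating the component of node $1$ gives
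\[
\prod_j(1+\tilde f_j)=\sum_{B\subset[n]}\one\{B'\text{ connected}\}\,\tilde f_B\prod_j\big(1+\tilde f_j\one\{C_j\cap C_{B'}=\emptyset\}\big).
\]
On $\{C_{B'}=U\}$, condition on $\omega_U$. This determines $X_1^n$, $\tilde f_B$ and the connectedness of $B'$. Since $1\in U$, the noises $\zeta_{1j}$ do not affect the nodes whose clusters avoid $U$. In the last product they can therefore be exchanged for the $\zeta_{0j}$, and its conditional mean is $\Xi_{X_1^n}([n]\setminus U)$.

Apply the second bound in \eqref{eq:ratio2} to $B=\emptyset$, and the first to the other terms. We obtain
\begin{equation}\label{eq:cond}
\bigg|\frac{\E[e^{\ii t\sqrt n\eta^n(\varphi)}\,|\,X_1^n]}{\Xi_{X_1^n}([n])}-1\bigg|\le|t|R,
\end{equation}
where
\[
R=\E\Big[2\|V\|_a|C_1|e^{a|C_1|}+\frac1c\sum_{B\ne\emptyset}\one\{B'\text{ connected}\}\,e^{a|C_{B'}|}\prod_{j\in B}cV(Z_j)\,\Big|\,X_1^n\Big].
\]
By continuity, \eqref{eq:cond} holds almost surely for all $|t|\le c$ at once. Use exchangeability and Lemma \ref{lem:count}, with $V_1=1+cV$ and $V_b=cV$ for $b\ge2$. This gives $\E R\le\kappa+\kappa\sum_{m\ge1}4^{1-m}\le\kappa$.

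Let $\sigma=\sigma(f_{X_1^n})\le\kappa$ and $t=s/\sqrt n$. For a small constant $c_1$ and $|s|\le s_0:=c_1\sigma^2\sqrt n$, we have $|t|\le c$, and the error in Lemma \ref{lem:char} is at most $\kappa+\sigma^2s^2/4$. Since $\Xi_x([n])=\E e^{\ii t\Sigma_n(f_x)}$, that lemma and \eqref{eq:cond} give
\[
\big|\E[e^{\ii s\eta^n(\varphi)}\,|\,X_1^n]-e^{-\sigma^2s^2/2}\big|\le\frac{\kappa(1+R)}{\sqrt n}\,(|s|+|s|^3)\,e^{-\sigma^2s^2/4}.
\]
Call the left side $D(s)$. On $\{\sigma>0\}$, Esseen's smoothing inequality \cite[XVI.3]{Fe} bounds the conditional Kolmogorov distance by
\[
\frac1\pi\int_{-s_0}^{s_0}\frac{D(s)}{|s|}\,ds+\frac{24}{\pi\sqrt{2\pi}\,\sigma s_0}\le\frac{\kappa(1+R)}{\sigma^3\sqrt n}.
\]
Multiply by $\sigma^3$ and take expectations. \qed

\subsection{Completing the proof of Theorem \ref{thm:CLT}}
Now only $\E S<\infty$ is available. For $U\subset[n]$, the event $\{C_j\cap U=\emptyset\}$ is independent of $\omega_U$. By exchangeability,
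\begin{equation}\label{eq:hit}
\sum_j\Pb(C_j\cap U\ne\emptyset)\le|U|\,\E|C_1|\le|U|\,\E S.
\end{equation}

\begin{Lemma}\label{lem:var}
A bounded real local family satisfies $\Var\sum_jf_j\le2\,\E S\sum_j\E[f_j^2|C_j|]$.
\end{Lemma}

\begin{proof}
Let $(f_j',C_j')_j$ be an independent copy. By locality,
\[
\E[f_if_j;\,C_i\cap C_j=\emptyset]=\E[f_if_j';\,C_i\cap C_j'=\emptyset].
\]
So the covariance of $f_i$ and $f_j$ is $\E[f_if_j;\,C_i\cap C_j\ne\emptyset]-\E[f_if'_j;\,C_i\cap C'_j\ne\emptyset]$. Bound each product by half the sum of the squares, and apply \eqref{eq:hit} on $\{C_i=U\}$.
\end{proof}

\begin{proof}[Proof of part (a)]
Let $\|f\|_\infty\le1$ and $Y_n=\Sigma_n(f-\bar f)/\sqrt n$. Let $Y_n^M$ be the same quantity in the $M$-truncated model, built from the same $\omega$ and with its own centering. By \eqref{eq:TV}, both have means that tend to zero uniformly in $f$ and $\beta$. Put
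\[
\epsilon_M=\E[S;\ \text{some vertex of $\T$ has more than $M$ rings}],
\]
which tends to zero as $M\to\infty$.

The differences between $f(X_j^n,\zeta_{0j})$ and its truncated version form a local family. The $j$-th vanishes unless some node of $C_j$ has more than $M$ rings. Lemmas \ref{lem:var} and \ref{lem:couple} give $\Var(Y_n-Y_n^M)\le8\epsilon_M\E S$.

Truncation changes $\mu$ by at most $\epsilon_M$ in total variation, and $\psi_{\hat f}$ by at most $2\epsilon_M$ in supremum norm. Since $\|\psi_{\hat f}\|_\infty\le\E S$, it changes \eqref{eq:sigmatree} by at most $\kappa\epsilon_M$, with $\kappa$ independent of $M$. Apply Lemma \ref{lem:char} to $Y_n^M$, and let $n\to\infty$ and then $M\to\infty$. We get
\begin{equation}\label{eq:unif}
\sup_{\beta\ge0}\ \sup_{\|f\|_\infty\le1}\big|\E e^{\ii s\Sigma_n(f-\bar f)/\sqrt n}-e^{-s^2\sigma^2(f)/2}\big|\to0.
\end{equation}

It remains to decouple node $1$. Form $\omega'$ by resampling $\omega_j$ for $j\in C_1$, and by exchanging $\zeta_{0j}$ and $\zeta_{1j}$ for $j\notin C_1$. Then $\omega'$ has the law of $\omega$ and is independent of $X_1^n$. Let $\Sigma_n'$ be computed from $\omega'$, and let $f_x=\varphi_x-\bar\varphi_x$. The $j$-th terms of $\sqrt n\eta^n(\varphi)$ and $\Sigma_n'(f_{X_1^n})$ agree whenever $C_j\cap C_1=\emptyset$. By \eqref{eq:hit},
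\[
\E\big|\eta^n(\varphi)-\Sigma_n'(f_{X_1^n})/\sqrt n\big|\le2(\E S)^2/\sqrt n.
\]
Together with \eqref{eq:unif}, this proves (a).
\end{proof}

For part (b), fix $\beta$ and let $n\ge2$. Modify the system by redrawing each poll of a node by itself uniformly among the other nodes. Let $\widehat{\mathbf P}^n$ be the law of the resulting nodes and edges $(i,j)$, $i\ne j$. Let $\mathbf P^n$ be the law of $(X_i^\beta,\xi_{ij}^\beta)_{i\ne j\in[n]}$. The following lemma is proved in Appendix \ref{app:contig}.

\begin{Lemma}\label{lem:contig}
If $\mathbf P^n(B_n)\le\delta<1$ for all $n$, then $\limsup_n\widehat{\mathbf P}^n(B_n)\le\kappa/\log(1/\delta)$.
\end{Lemma}

\begin{proof}[Proof of part (b)]
Let $\varphi^k$ be $\varphi$ truncated at $\pm k$. The conclusion holds for $\varphi^k$, by part (a) and \eqref{eq:TV}. By Lemma \ref{lem:A}, $\sigma(\varphi_x^k)\to\sigma(\varphi_x)$ for $\mu$-a.e.\ $x$. With $\phi=\varphi-\varphi^k$, it is thus enough to show that for each $\epsilon>0$
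\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\limsup_{n\to\infty}\Pb(|\eta^n(\phi)|>\epsilon)=0.
\end{equation}
Let $\hat\eta^n(\phi)$ be the same statistic without the term $j=1$. The analogue of \eqref{eq:tail} for $\hat\eta^n$ holds under $\mathbf P^n$, uniformly in $n$, by Chebyshev's inequality given the first node and dominated convergence. By Lemma \ref{lem:contig} it holds for the modified system. We now show that, for fixed $k$, the modification changes the statistic by $O(n^{-1/2})$ in probability.

Let $D_j$ be the event that a chain from $j$ contains a self-poll. Off $D_j$ the path of node $j$ is unchanged. By Lemma \ref{lem:couple}(b), $\Pb(D_1)\le\E S/n$. A clock can produce only finitely many paths. Let $\phi_j^*<\infty$ be the maximum of $|\phi(\xt,\Psi(\zeta_{1j},x,\xt))|$ over the paths $x,\xt$ that the clocks of $1$ and $j$ can produce. Off $D_1$, the original $\eta^n(\phi)$ and the modified $\hat\eta^n(\phi)$ differ by at most
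\[
n^{-1/2}\Big(\phi_1^*+|\bar\phi_{X_1^n}|+2\sum_{j\ge2}\phi_j^*\one_{D_j}\Big).
\]
The law of $\phi_1^*$ does not depend on $n$, and the second term is tight by \eqref{eq:TV}.

For the sum, let $p_r$ be the conditional probability of $\{\phi_2^*\ge r\}$ given the two clocks. The events $D_j$ do not involve the noises. Lemma \ref{lem:couple}(a),(b) with $m=2$ gives
\[
\sum_{j\ge2}\Pb(D_j,\ \phi_j^*\ge r)\le\E[(S_1+S_2)\,p_r],
\]
with $p_r$ evaluated at the two root clocks. The right side does not depend on $n$, is finite for $r=0$, and tends to zero as $r\to\infty$. So the number of nonzero terms and the largest term are both tight. This proves \eqref{eq:tail}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:transition}}
We first show that $\sigma_\beta(\varphi)\to\sigma_\infty(\varphi)$ as $\beta\to\infty$. Condition on the clocks of the tree except for their thresholds, and fix $u\in\T$ and $x\in\D$. The path $X^{u\to x}$ results from finitely many decisions, taken in order of increasing time. Each has its own threshold and noise. Given the earlier decisions, it is therefore an acceptance with probability $g_\beta/\gamma_y$, evaluated at the paths built so far.

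By \eqref{eq:gdiff}, these probabilities converge to $g_\infty/\gamma_y$. Hence $\psi_\varphi$ converges pointwise to its counterpart for $\beta=\infty$, and it is bounded by $\|\varphi\|_\infty\E S$. Also $\|\mu^\beta-\mu^\infty\|_\TV\le\kappa/\beta$. The claim follows from \eqref{eq:sigmatree}.

Theorem \ref{thm:CLT}(a) now gives $\eta^n(\varphi)\Rightarrow\Nor(0,\sigma_\infty^2(\varphi))$. The remaining statements follow from Theorems \ref{thm:avg} and \ref{thm:bias} and the identity
\[
\sqrt n\lan\varphi,\mu^n-\mu^\infty\ran=\eta^n(\varphi)+\frac{\sqrt n}{\beta(n)}\cdot\beta(n)\lan\varphi,\mu^{\beta(n)}-\mu^\infty\ran.
\]
This completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{lem:exp}}\label{app:exp}
We first check that $K$ has an exponential moment. This is clear if the model is truncated or $\alpha=0$. Otherwise take $c_0=c/2$, with $c$ from Condition \ref{cond:exp}, and $c_2=\sum_y\gamma_y|y|e^{c_0|y|}$. Since $e^{r|y|}-1\le r|y|e^{c_0|y|}$ for $0\le r\le c_0$, the process $\exp(c_0e^{-c_2t}(1+Z_1(t)))$ is a supermartingale. As $K\le Z$, the claim follows.

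Let $S_k(t)$ count the vertices of generation at most $k$ when $t_\emptyset=t$. For $b>0$ put $v_k(t)=\log\E e^{bS_k(t)}$. Then $v_0=b$ and
\[
v_{k+1}(t)=b+\log\E\exp\Big(\sum_{l:\,t_l<t}v_k(t_l)\Big).
\]
Suppose $v_k(t)\le2be^{4\Lambda t}$ on $[0,T]$, and let $Y=\sum_{t_l<t}2be^{4\Lambda t_l}$. Then $\E Y\le\frac b2e^{4\Lambda t}$. Also $Y\le2be^{4\Lambda T}K$, so $\E[Y^2e^Y]\le b/2$ if $b$ is small, independently of $k$ and $t$. Since $\log\E e^Y\le\E Y+\E[Y^2e^Y]$, the bound passes to $v_{k+1}$. Let $k\to\infty$ and take $a=\min(1,b/7)$. \qed

\section{Proof of Lemma \ref{lem:contig}}\label{app:contig}
On path space, the two laws have the same initial distribution and edge intensities. The node intensities under $\widehat{\mathbf P}^n$ and $\mathbf P^n$ are, respectively,
\[
p_{iy}=\frac1{n-1}\sum_{j\ne i}\gamma\big(y,x_i(t-),x_j(t-),\xi_{ij}(t-)\big),\qquad q_{iy}=\Gamma^\beta(t,y,x_i).
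\]
Let $w_{iy}=\gamma_yw(|x_i(t-)|)$ and $\mathcal E(p,q)=p\log(p/q)-p+q$. Define
\[
G_t=\Big\{\sum_{i,y}w_{iy}\le2\Lambda n\Big\},\qquad F_t=\one_{G_t}\sum_{i,y}\mathcal E(p_{iy},q_{iy}).
\]

Under $\mathbf P^n$ and given $x_i$, the ratio $p_{iy}/w_{iy}$ is an average of $n-1$ i.i.d.\ variables in $[0,1]$ with mean $q_{iy}/w_{iy}$. By the multiplicative Chernoff bounds, $Y_{iy}=(n-1)\mathcal E(p_{iy},q_{iy})/w_{iy}$ exceeds $r$ with conditional probability at most $2e^{-r}$. Hence $\E_{\mathbf P^n}[e^{Y_{iy}/2}\,|\,x_i]\le3$. The weights $\one_{G_t}w_{iy}/(2\Lambda n)$ sum to at most one, so by convexity
\[
\E_{\mathbf P^n}e^{F_t/(8\Lambda)}\le1+\sum_{i,y}\E_{\mathbf P^n}\Big[\frac{w_{iy}}{2\Lambda n}e^{Y_{iy}/2}\Big]\le3.
\]

For $R\ge1$ let $\mathbf P^{n,R}$ have node intensities $\min(p_{iy},Rq_{iy})$ on $G_t$ and $q_{iy}$ off $G_t$. Let $H(t)$ be its relative entropy with respect to $\mathbf P^n$ up to time $t$. By \eqref{eq:lik}, $H(t)$ is the $\mathbf P^{n,R}$-expectation of
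\[
\int_0^t\one_{G_s}\sum_{i,y}\mathcal E\big(\min(p_{iy},Rq_{iy}),q_{iy}\big)\,ds.
\]
The integrand is bounded and is at most $F_s$. The variational inequality for entropy gives
\[
H(t)\le\int_0^t\E_{\mathbf P^{n,R}}F_s\,ds\le8\Lambda\int_0^t(H(s)+\log3)\,ds.
\]
So $H(T)\le\kappa$, uniformly in $n$ and $R$. For every event $B$ it follows that
\begin{equation}\label{eq:ent}
\mathbf P^{n,R}(B)\le\frac{\kappa+\log2}{\log(1/\mathbf P^n(B))}.
\end{equation}

Driving two systems by the same Poisson measures gives
\[
\|\mathbf P^{n,R}-\widehat{\mathbf P}^n\|_\TV\le\Pb\Big(\sum_{i,y}\gamma_yw(Z_i(T))>2\Lambda n\Big)+\E_{\mathbf P^{n,R}}\int_0^T\one_{G_t}\sum_{i,y}(p_{iy}-Rq_{iy})^+\,dt.
\]
The first term tends to zero as $n\to\infty$, by the weak law of large numbers. The integral in the second is at most $2\Lambda nT$. For fixed $n$ it tends to zero $\mathbf P^n$-a.s.\ as $R\to\infty$, because $q_{iy}=\E_{\mathbf P^n}[p_{iy}\,|\,x_i]$ forces $p_{iy}=0$ almost everywhere on $\{q_{iy}=0\}$. By \eqref{eq:ent}, its $\mathbf P^{n,R}$-expectation also tends to zero.

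We may therefore choose $R_n$ with $\|\mathbf P^{n,R_n}-\widehat{\mathbf P}^n\|_\TV\to0$. The lemma follows from \eqref{eq:ent}. \qed

\end{document}
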